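\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\RB}{\mathbb{R}}
\newcommand{\NB}{\mathbb{N}}
\newcommand{\ZB}{\mathbb{Z}}
\newcommand{\af}{\mathfrak{a}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\Og}{\mathrm{O}}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title{The de Rham cohomology of Haefliger's classifying space}
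\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that, in every codimension $q$, the universal characteristic map is an isomorphism from Gel'fand-Fuks cohomology onto the de Rham cohomology of Haefliger's classifying space $B\Gamma_q$. We also compute the de Rham cohomology of the oriented and framed classifying spaces, and the cohomology of the full Bott-Shulman complex of the Haefliger groupoid. A differential form on $B\Gamma_q$ is an arbitrary local formula in the transition functions of a foliation, and need not depend continuously on their jets. We control such forms by a nonlinear Peetre theorem with no regularity hypothesis. As an application, the Chern-Weil map for Haefliger-singular foliations is complete: up to the differential of a local formula, every closed local formula is the Chern-Weil form of a unique Gel'fand-Fuks class.
\end{abstract}

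\section{Introduction}

In this paper we compute the de Rham cohomology of Haefliger's classifying space $B\Gamma_q$ for smooth foliations of codimension $q$. MacDonald and McMillan \cite{MM} regard $B\Gamma_q$ as a diffeological space. They construct a universal characteristic map from Gel'fand-Fuks cohomology to its de Rham cohomology, and compute its pullback to singular foliations by Chern-Weil theory. We prove that their universal map is an isomorphism for every $q$. Thus every characteristic class of foliations given by a local formula is a Gel'fand-Fuks class, and no nonzero Gel'fand-Fuks class has a primitive given by a local formula. The formul\ae\ need not be polynomial, continuous, or of finite order in the foliation.

\noindent\textbf{The secondary classes of foliations:}
Bott and Haefliger \cite{BH} organised the Godbillon-Vey class \cite{GV} and its generalisations into a homomorphism
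\[
\chi\colon H^*(WO_q)\longrightarrow H^*(B\Gamma_q;\RB).
\]
Its domain is the Gel'fand-Fuks cohomology of formal vector fields \cite{GF}, and its codomain is the singular cohomology of the classifying space \cite{Hae71}. Two questions accompany this construction. Are these classes independent, and are there any others?

Independence is known on various subspaces, through examples such as those of Baker \cite{Bak}, Heitsch \cite{Hei} and Hurder \cite{Hur24}. Fuks announced the general statement, but his argument has not been completed; see \cite{Hur09} and \cite[Problem 5.8]{Hur23}. In singular cohomology the second question has an uninformative answer. Thurston \cite{Thu} showed that the Godbillon-Vey invariant takes every real value, so composing it with discontinuous additive maps $\RB\to\RB$ gives infinitely many further classes. It is therefore natural to ask both questions of the classes that come from differential forms.

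\noindent\textbf{Forms on the Haefliger groupoid:}
The groupoid $\Gamma_q$ of germs of local diffeomorphisms of $\RB^q$ is a non-Hausdorff manifold. Forms on its nerve make up the \emph{Bott-Shulman complex} $\Omega^*(\Gamma_q^{(\bullet)})$ \cite{BSS,Bott}, and Mostow \cite{Mos} studied forms on $B\Gamma_q$ itself. Haefliger \cite{Hae79} singled out the subcomplex of \emph{differentiable} cochains, those which come from smooth forms on the manifolds of jets, and proved that its cohomology is $H^*(WO_q)$. See \cite{AC} for a modern account. This is the closest earlier result to ours.

\noindent\textbf{A gap in the theory:}
Haefliger's smoothness condition is a real restriction. A form on $\Gamma_q$ is only required to be smooth along the germs of one diffeomorphism at a time. As a function of jets it can be unbounded near a point, or fail to be smooth on every open set (Example \ref{ex:wild}). Such forms might supply new cocycles, and they might supply primitives for the known ones.

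For real analytic germs, new cocycles do appear. The analytic groupoid is Hausdorff, so its Bott-Shulman complex computes singular cohomology \cite{BSS}, and this is infinite-dimensional already for $q=1$ (see \cite{KMM}). For smooth germs, to our knowledge, the de Rham cohomology has not been computed in any codimension. Nor has it been known that all Gel'fand-Fuks classes survive in it.

\noindent\textbf{Closing the gap:}
Our main theorem answers both questions in de Rham cohomology.

\begin{thm}\label{thm:main}
For every $q\geq1$, the universal characteristic map
\[
u\colon H^*(WO_q)\longrightarrow H^*(\Omega(B\Gamma_q))
\]
is an isomorphism. The total cohomology of the Bott-Shulman complex $\Omega^*(\Gamma_q^{(\bullet)})$ is also isomorphic to $H^*(WO_q)$.
\end{thm}

Let $\Fr_1(\gamma)$ be the frame bundle of the universal normal bundle over $B\Gamma_q$. It classifies framed Haefliger structures, and its quotient by $\mathrm{SO}(q)$ classifies oriented ones. Write $A^*(\af_q)$ for the continuous cochains on the Lie algebra of formal vector fields.

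\begin{thm}\label{thm:framed}
For every closed subgroup $K\subset\Og(q)$, the de Rham cohomology of $\Fr_1(\gamma)/K$ is the $K$-basic cohomology $H^*(A(\af_q),K)$. In particular, the framed classifying space has de Rham cohomology $H^*(W_q)$, which vanishes in degrees $1,\dots,2q$.
\end{thm}

These results give a converse to the Chern-Weil theorem of \cite{MM}. By a \emph{local formula} we mean a rule, compatible with pullbacks, that builds a differential form from a Haefliger cocycle, a partition of unity, and a transverse metric and connection (Definition \ref{def:formula}). Freed and Hopkins \cite{FH} proved a result in the same spirit for connections on principal bundles.

\begin{thm}\label{thm:CW}
Let $c$ be a closed local formula in codimension $q$. There are a cocycle $a\in WO_q$ and a local formula $c'$ such that $c=a(\omega)+dc'$, where $a(\omega)$ is the local formula defined by $a$. The class of $a$ is uniquely determined by $c$. On a Haefliger-singular foliation with adapted geometry $(\epsilon,\nabla)$, the value of $a(\omega)$ is the Chern-Weil form $\lambda_{\epsilon,\nabla}(a)$.
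\end{thm}

We do not prove that $\chi$ is injective. Theorem \ref{thm:main} excludes a universal primitive, but leaves open whether a class could have a primitive on each foliated manifold separately.

\noindent\textbf{Outline of paper:}
Section \ref{s:background} recalls the objects involved and reduces the problem to the Bott-Shulman complex.

Section \ref{s:peetre} proves that every local operator has finite order on some open set of jets, and that for each $l$ it is of class $C^l$ on a dense open subset of that set. The arguments for finite order follow Peetre \cite{Pee} and Slov\'ak \cite{Slo}, \cite[Section 19]{KMS}. Differentiability in the jets is usually obtained from a regularity hypothesis on families, which we do not have. We obtain it from commutators instead, in the spirit of H\"ormander \cite{Hor}. Epstein and Thurston \cite{ET} removed a similar hypothesis for natural bundles.

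Section \ref{s:acyclic} is the core of the proof. We move every simplex into an open set where a given cocycle is well behaved, and iterate, gaining one derivative at each step. Section \ref{s:universal} deduces the three theorems, by the van Est argument that Haefliger used for differentiable cochains. Appendix \ref{app} proves the comparison between forms on the classifying space and forms on the nerve.

\section{Background}\label{s:background}

Throughout, $\NB$ contains zero, smooth means $C^\infty$, and coefficients are real. The nerves of our groupoids are non-Hausdorff manifolds. A form on such a manifold is a smooth section of the usual bundle, or equivalently a form in the sense of diffeology \cite{IZ}.

\subsection{Frame bundles and Gel'fand-Fuks cohomology}

Let $\GG$ be the set of germs at $0$ of local diffeomorphisms of $\RB^q$, not required to fix $0$. Their $k$-jets form the frame bundle
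\[
Y_k:=\Fr_k(\RB^q)\cong\RB^q\times G^k_q,
\]
where $G^k_q$ is the jet group. The groupoid $\Gamma_q$ acts on $Y_k$ on the left. For $k\geq 1$, the group $\Og(q)\subset G_q^k$ acts on the right.

Let $\af_q^k$ be the space of $k$-jets at $0$ of vector fields, and let $\af_q$ be the Lie algebra of $\infty$-jets. Its continuous cochains are $A^j(\af_q)=\bigcup_k\Lambda^j(\af^k_q)^*$. A point of $Y_{k+1}$ over $y\in Y_k$ determines a linear isomorphism
\begin{equation}\label{eq:taut}
T_yY_k\longrightarrow\af_q^k .
\end{equation}
These isomorphisms define the tautological form $\omega$, which is invariant under $\Gamma_q$. The assignment $a\mapsto a(\omega)$ is a homomorphism of differential graded algebras $A^*(\af_q)\to\varinjlim_k\Omega^*(Y_k)$. It commutes with the action of $\Og(q)$ and with contraction by its Lie algebra. Hence a cochain in the $K$-basic subalgebra $A^*(\af_q)_K$ defines an invariant form on $Y_k/K$ for all large $k$. See \cite{Bott} or \cite[Section 2]{MM}.

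Let $\RB[c_1,\dots,c_q]_q$ be the polynomial algebra with $\deg c_i=2i$, truncated above degree $2q$. The algebra $W_q$ is obtained by adjoining exterior generators $h_1,\dots,h_q$ with $dh_i=c_i$. Its subalgebra $WO_q$ uses only the $h_i$ with $i$ odd.

\begin{thm}[{\cite{GF}, \cite[Theorem 2]{BH}}]\label{thm:GF}
The standard homomorphisms $W_q\to A^*(\af_q)$ and $WO_q\to A^*(\af_q)_{\Og(q)}$ induce isomorphisms on cohomology. The cohomology of $W_q$ vanishes in degrees $1,\dots,2q$.
\end{thm}

For $a\in WO_q$, the form $a(\omega)$ is already defined on $Y_2/\Og(q)$.

\subsection{The classifying space and the universal characteristic map}

Let $Z$ be either $\RB^q$ or $Y_k/K$, with $k\geq1$ and $K\subset\Og(q)$ closed. A point of the space $E(Z)$ consists of a finitely supported probability vector $t=(t_\alpha)_{\alpha\in\NB}$, together with elements $\gamma_{\alpha\beta}\in\Gamma_q$ and $y_\alpha\in Z$ indexed by the support of $t$, such that
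\[
\gamma_{\alpha\beta}\gamma_{\beta\mu}=\gamma_{\alpha\mu},\qquad \gamma_{\alpha\beta}\cdot y_\beta=y_\alpha .
\]
A map from a manifold into $E(Z)$ is smooth if each $t_\alpha$ is smooth, and each $\gamma_{\alpha\beta}$ and $y_\alpha$ is smooth on the open set where it is defined. In the notation of \cite[Section 3 and Appendix B]{MM},
\[
E(\RB^q)=B\Gamma_q,\qquad E(Y_k/K)=\Fr_k(\gamma)/K,
\]
with the Mostow diffeology. A form on $E(Z)$ assigns a form to the domain of every such smooth map, compatibly with pullbacks.

An invariant form on $Z$ defines a form on $E(Z)$, since its pullbacks by the maps $y_\alpha$ agree on overlaps. We use the same symbol for both. In \cite[Section 3]{MM} it is shown that $\Fr_\infty(\gamma)/\Og(q)\to B\Gamma_q$ has a smooth section. If $\sigma_k$ is the induced section of $E(Y_k/\Og(q))$, the universal characteristic map is
\begin{equation}\label{eq:u}
u[a]:=[\sigma_k^*\,a(\omega)],\qquad k\text{ large}.
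\end{equation}

\subsection{The Bott-Shulman complex}

Let $N_p(Z)$ be the manifold of tuples $(\gamma_1,\dots,\gamma_p,y)$, where the $\gamma_i\in\Gamma_q$ are composable and $y\in Z$ lies over the source of $\gamma_p$. This is the nerve of the action groupoid, and $N_p(\RB^q)=\Gamma_q^{(p)}$. The spaces $\Omega^j(N_p(Z))$ form a double complex, with the exterior derivative $d$ and the alternating sum $\delta$ of pullbacks by face maps.

The next proposition is the diffeological version of a comparison going back to \cite{BSS,Mos}. We prove it in Appendix \ref{app}.

\begin{prop}\label{prop:cech}
There is an isomorphism $H^*(\Omega(E(Z)))\cong H^*(\Tot\Omega(N_\bullet(Z)))$, natural for the projections between the spaces $Z$. It identifies the two classes defined by a closed invariant form on $Z$.
\end{prop}

\begin{cor}\label{cor:k}
The projections $Y_{k+1}/K\to Y_k/K$ for $k\geq1$, and $Y_1/\Og(q)\to\RB^q$, induce isomorphisms on both cohomologies in Proposition \ref{prop:cech}.
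\end{cor}

\begin{proof}
We have $N_p(Y_k/K)\cong\Gamma_q^{(p)}\times(G^k_q/K)$. Conjugation by dilations smoothly contracts $G^k_q/K$ onto $G^1_q/K$, and $G^1_q/\Og(q)$ is smoothly contractible. So the projections induce isomorphisms on $d$-cohomology for each $p$, and therefore on total cohomology.
\end{proof}

\section{A Peetre theorem without regularity}\label{s:peetre}

Fix $m\geq1$. Let $J^r$ be the space of $r$-jets at $0$ of smooth maps $\RB^q\to\RB^m$. We identify it with the space of polynomial maps of degree at most $r$, and use the coordinates $f^c_I=\partial^If^c(0)$ for $1\leq c\leq m$ and $|I|\leq r$. The space $J^\infty$ has the product topology, and by Borel's lemma each of its points is the jet of a smooth map. If $f$ is defined near $z$, write $f_z$ for the germ at $0$ of $f(z+\cdot)$. Let $e_1$ be the first basis vector.

\subsection{Local operators}

\begin{defn}
Let $\RR\subset J^1$ be open and nonempty. A \textbf{local operator} on $\RR$ is a real function $b$ on the set of germs at $0$ whose $1$-jet lies in $\RR$, such that $z\mapsto b(f_z)$ is smooth near $0$ for every representative $f$ of such a germ.
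\end{defn}

All sets of jets in this section are understood to lie over $\RR$.

\begin{ex}\label{ex:wild}
Let $\rho$ be a smooth function supported in $[-1,1]$ with $\rho(0)=1$. For $n\geq-1$, put
\[
\varphi_n(x,y)=|y|^{2n+1}\rho(x/y^2)\quad\text{for }y\neq0,\qquad\varphi_n(x,0)=0 .
\]
This function is smooth away from the origin. It vanishes near the origin on the graph of any smooth function $y(x)$ with $y(0)=0$. Hence it is smooth along every smooth graph, and evaluating it on the source and target of a germ gives a smooth function on $\Gamma_1$. Equivalently, $\varphi_n(f_0(0),f_1(0))$ is a local operator on pairs of local diffeomorphisms of $\RB$. However, $\varphi_{-1}$ is unbounded near the origin.

For $n\geq0$, the function $\varphi_n$ is $C^n$ but not $C^{n+1}$. Choose a dense sequence of distinct points $x_n\in\RB^2$, and numbers $\varepsilon_n>0$ decreasing so fast that a tail of $\sum_n\varepsilon_n\varphi_n(\cdot-x_n)$ converges locally in each $C^l$. The sum is again smooth along every smooth graph, but it is smooth on no open subset of the plane.
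\end{ex}

The second example shows that the open set in part (3) below must be allowed to depend on $l$.

\begin{thm}\label{thm:peetre}
Let $b$ be a local operator.
\begin{enumerate}
\item The value $b(f)$ depends only on $j^\infty f$.
\item There are $r\geq1$, a nonempty open set $O\subset J^r$ and a function $F$ on $O$ such that $b(f)=F(j^rf)$ whenever $j^rf\in O$.
\item For any $r$, $O$ and $F$ as in \textup{(2)}, and any $l\in\NB$, the function $F$ is of class $C^l$ on a dense open subset of $O$.
\end{enumerate}
\end{thm}

\subsection{Finite order}

\begin{proof}[Proof of Theorem \ref{thm:peetre}(1)]
Suppose that $j^\infty f=j^\infty g$. Let $\theta$ be a smooth function on $\RB^q\setminus\{0\}$, homogeneous of degree zero, equal to $0$ near the positive $e_1$-axis and to $1$ near the negative one. Since $g-f$ is flat at $0$, the map $w=f+\theta\cdot(g-f)$ extends smoothly over $0$, with the same jet there as $f$. The smooth function $t\mapsto b(w_{te_1})$ equals $b(f_{te_1})$ for small $t>0$, and equals $b(g_{te_1})$ for small $t<0$. By continuity, $b(f)=b(g)$.
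\end{proof}

The functions
\[
b_n(f):=\frac{d^n}{dt^n}\bigg|_{t=0}b(f_{te_1}),\qquad n\in\NB,
\]
are again local operators. We may therefore regard them as functions of infinite jets.

\begin{lemma}\label{lem:bounded}
Let $L\in\NB$. Every nonempty open set $O\subset J^\infty$ has a nonempty open subset on which $b_0,\dots,b_L$ are bounded.
\end{lemma}

\begin{proof}
Suppose not. Then $\max_{n\leq L}|b_n|$ is unbounded on every nonempty open subset of $O$. Choose $f$ with $j^\infty f\in O$. Let $z_\nu=2^{-\nu}e_1$, and let $B_\nu$ be the ball of radius $2^{-\nu-2}$ about $z_\nu$. These balls are disjoint, and $j^\infty f_{z_\nu}\in O$ for all large $\nu$. We consider only such $\nu$.

Any infinite jet at $z_\nu$ with sufficiently small $\nu$-jet is the jet of a smooth map supported in $B_\nu$ with $C^\nu$-norm at most $2^{-\nu}$. To see this, cut off the Taylor polynomial of degree $\nu$ by a fixed bump function. Then cut off the remainder, which is $O(|z-z_\nu|^{\nu+1})$, by a bump function of very small support.

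We can thus choose maps $\psi_\nu$ supported in $B_\nu$, with $C^\nu$-norm at most $2^{-\nu}$, such that
\[
\max_{n\leq L}\big|b_n\big((f+\psi_\nu)_{z_\nu}\big)\big|>\nu .
\]
The map $w=f+\sum_\nu\psi_\nu$ is smooth, and has the same jet as $f$ at $0$. But the first $L$ derivatives of $t\mapsto b(w_{te_1})$, together with the function itself, are not all bounded near $0$. This is a contradiction.
\end{proof}

\begin{lemma}\label{lem:order}
Every nonempty open subset of $J^\infty$ has a nonempty open subset on which $b$ is a continuous function of a finite jet. In particular, Theorem \ref{thm:peetre}\textup{(2)} holds.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:bounded}, the given set contains the preimage of a nonempty open set $O\subset J^r$, with $r\geq1$, over which $|b_1|\leq C$. Let $Q\subset O$ be a closed ball. Choose a smooth function $\theta$ on $\RB$, equal to $0$ on $(-\infty,\frac13]$ and to $1$ on $[\frac23,\infty)$.

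Suppose that $j^rf$ and $j^rg$ lie in $Q$, at distance $\eta$ from each other. For small $\varepsilon>0$, set
\[
w(z)=f(z)+\theta(z^1/\varepsilon)\,(g(z)-f(z)),
\]
where $z^1$ is the first coordinate of $z$. On the segment from $0$ to $\varepsilon e_1$, the derivatives of $g-f$ of order $i\leq r$ are $O(\eta+\varepsilon^{r+1-i})$. The Leibniz rule gives
\[
|j^rw_{te_1}-j^rf|=O(\varepsilon+\eta\varepsilon^{-r}),\qquad0\leq t\leq\varepsilon,
\]
with a constant controlled by the $C^{r+1}$-norms of $f$ and $g$ near $0$.

If $\varepsilon+\eta\varepsilon^{-r}$ is small enough, the $r$-jets of both $w$ and $g$ stay in $O$ along the segment. Also, $w=f$ near $0$ and $w=g$ near $\varepsilon e_1$. The bound on $b_1$ therefore gives
\begin{equation}\label{eq:holder}
|b(f)-b(g)|\leq|b(w_0)-b(w_{\varepsilon e_1})|+|b(g_{\varepsilon e_1})-b(g)|\leq2C\varepsilon .
\end{equation}

When $\eta=0$ we can let $\varepsilon\to0$. So over $Q$ the operator $b$ depends only on the $r$-jet. We may now take $f$ and $g$ to be polynomials of degree at most $r$, which makes the constants uniform on $Q$. Taking $\varepsilon=\eta^{1/(r+1)}$ in \eqref{eq:holder} shows that $b$ is continuous on $Q$.
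\end{proof}

\subsection{Differentiability in the jets}

Fix an open set $O\subset J^r$. Consider polynomials in the higher coordinates $f^c_I$, $|I|>r$, whose coefficients are distributions on $O$. Let $\BB$ be the subspace of those whose coefficients are locally bounded measurable functions. The total derivative
\[
D=\sum_{c,I}f^c_{I+e_1}\frac{\partial}{\partial f^c_I}
\]
acts on these polynomials. Let $\VV_L$ be the space of distributions $G$ on $O$ such that $D^nG\in\BB$ for $0\leq n\leq L$.

\begin{lemma}\label{lem:commutator}
If $G\in\VV_{2L+2r+1}$, then every first partial derivative of $G$ lies in $\VV_L$.
\end{lemma}

\begin{proof}
Fix $c$ and a multi-index $I$ whose first entry is zero, and write $\partial_j=\partial/\partial f^c_{I+je_1}$. Every coordinate derivative has this form. We have $[\partial_j,D]=\partial_{j-1}$, with $\partial_{-1}=0$, and $\partial_jG=0$ for $j>r$. Hence for $\nu>r$ and $s\geq-r$,
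\begin{equation}\label{eq:comm}
\partial_\nu D^{\nu+s}G=\sum_{j=\max(0,-s)}^{r}\binom{\nu+s}{s+j}D^{s+j}\partial_jG .
\end{equation}
Since $\nu>r$, the operator $\partial_\nu$ differentiates in a higher coordinate, and so preserves $\BB$.

Fix $s$ with $-r\leq s\leq L$, and let $\nu$ take the $r+s+1$ values $r+1,\dots,2r+s+1$. Then $\nu+s\leq2L+2r+1$, so the left side of \eqref{eq:comm} lies in $\BB$. The binomial coefficients on the right are polynomials in $\nu$ of distinct degrees, all at most $r+s$. They are therefore linearly independent as functions of these values of $\nu$. Solving the linear system shows that each $D^{s+j}\partial_jG$ lies in $\BB$.

Given $0\leq i\leq L$ and $0\leq j\leq r$, the choice $s=i-j$ gives $D^i\partial_jG\in\BB$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:peetre}(3)]
It is enough to find one nonempty open subset on which $F$ is $C^l$, since the same argument applies to any nonempty open subset of $O$. By Lemma \ref{lem:order}, we may shrink $O$ so that $F$ is continuous.

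Fix a large integer $L$. By Lemma \ref{lem:bounded}, after shrinking $O$ again, the functions $b_0,\dots,b_L$ are bounded over a product $O\times O'\subset J^{r'}$. Here $r'\geq r+L$, and $O'$ is a nonempty open set in the coordinates of orders $r+1,\dots,r'$.

Translation of polynomials, $P\mapsto P_{te_1}$, is a linear flow on $J^{r'}$. Its generator is the truncation of $D$. Regard $F$ as a function on $O\times O'$. Along an orbit, $F(P_{te_1})=b(P_{te_1})$ is smooth in $t$, with $n$th derivative $b_n(P_{te_1})$. Thus for $n\leq L$, the $n$th difference quotients of $F$ along the flow are uniformly bounded on compact subsets of $O\times O'$. They converge as distributions to $D^nF$, the truncation having no effect because $r+n\leq r'$. So $D^nF$ is locally bounded on $O\times O'$.

The coefficients of a polynomial in the higher coordinates can be recovered by integrating it against test functions on $O'$. It follows that $F\in\VV_L$. If $L$ was chosen large enough, repeated use of Lemma \ref{lem:commutator} shows that all distributional derivatives of $F$ of order at most $l+1$ are locally bounded. Since $F$ is continuous, it is of class $C^l$.
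\end{proof}

\section{Acyclicity over the frame bundle}\label{s:acyclic}

\subsection{Admissible cochains}

Let $\CC^p=\varinjlim_kC^\infty(N_p(Y_k))$. In this section we show that $(\CC^\bullet,\delta)$ has no cohomology in positive degrees.

We use homogeneous coordinates. The map
\[
\GG^{p+1}\to N_p(Y_k),\qquad(f_0,\dots,f_p)\mapsto(f_0f_1^{-1},\dots,f_{p-1}f_p^{-1},\,j^kf_p)
\]
is onto, and takes the omission of $f_i$ to the $i$th face map. Two tuples have the same image exactly when they differ by simultaneous precomposition with a germ having the $k$-jet of the identity. So $\CC^p$ is the space of functions described in the next definition, and
\[
\delta b(f_0,\dots,f_{p+1})=\sum_i(-1)^i\,b(f_0,\dots,\widehat{f_i},\dots,f_{p+1}).
\]

\begin{defn}
A function $b$ on $\GG^{p+1}$ is \textbf{admissible} if there is a $k$ with the following property. For all local diffeomorphisms $f_0,\dots,f_p\colon U\to\RB^q$, with $U\subset\RB^q$ open, the expression
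\[
b(f_0\circ\phi,\dots,f_p\circ\phi),\qquad\phi\in\GG,\quad\phi(0)\in U,
\]
is a smooth function of $j^k\phi$. A function on $\GG^{p+1}$ has \textbf{order $r$} if it factors through $Y_r^{p+1}$. In that case we regard it as a function on this manifold.
\end{defn}

Smooth functions on $Y_r^{p+1}$ are admissible. For any admissible function of order $r$, one can take $k=r$. Taking $\phi$ to be a translation shows that every admissible function is a local operator, with $m=q(p+1)$ and $\RR=Y_1^{p+1}$. So Theorem \ref{thm:peetre} applies.

The usual contraction of a homogeneous complex inserts a fixed vertex. This does not preserve admissibility, because the fixed vertex does not move with $\phi$. We shall instead insert vertices of the form $g\circ f_i$, where $g$ is a diffeomorphism of $\RB^q$.

\subsection{Moving simplices into a box}

By a \emph{box} we mean a product $O=O_0\times\dots\times O_p$ of nonempty open subsets of $Y_r$.

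\begin{lemma}\label{lem:box}
Let $p,r\geq1$, and let $O\subset Y_r^{p+1}$ be a box. There are linear operators $T$ and $H$, taking functions on $\GG^{p+1}$ to functions on $\GG^{p+1}$ and on $\GG^p$ respectively, with the following properties.
\begin{enumerate}
\item If $\delta b=0$, then $b-Tb=\delta Hb$.
\item Both operators preserve admissibility.
\item For each $l$, both operators preserve functions of order $r$ and class $C^l$, and are continuous on these in the compact-open $C^l$-topology.
\item If $b$ is a $C^l$ function of the $r$-jets over $O$, then $Tb$ has order $r$ and is of class $C^l$ on all of $Y_r^{p+1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The diffeomorphism group of $\RB^q$ acts transitively on $Y_r$. For each $i$, we can therefore choose diffeomorphisms $g_{i\nu}$ and a locally finite smooth partition of unity $\{\rho_{i\nu}\}_\nu$ on $Y_r$ with $g_{i\nu}\cdot\supp\rho_{i\nu}\subset O_i$.

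Consider the augmented real chain complex whose $n$-simplices are the elements of $\GG^{n+1}$. For $f\in\GG$, define the $0$-chain
\[
\mu_i(f)=\sum_\nu\rho_{i\nu}(j^rf)\,[g_{i\nu}\circ f].
\]
Its total mass is one, and its vertices lie over $O_i$. Write $*$ for the bilinear extension of concatenation. If $\mu$ is a $0$-chain of mass one, then $\partial(\mu*c)=c-\mu*\partial c$ for every chain $c$.

In degree $-1$, let $\tau$ be the identity and let $\eta$ be zero. For $\sigma=(f_0,\dots,f_n)$ with $0\leq n\leq p$, define recursively
\[
\tau\sigma=\mu_{p-n}(f_0)*\tau\partial\sigma,\qquad\eta\sigma=[f_0]*(\sigma-\tau\sigma-\eta\partial\sigma).
\]
By induction, the chains being coned off are cycles. Hence
\[
\partial\tau=\tau\partial,\qquad\partial\eta+\eta\partial=1-\tau
\]
in degrees at most $p$. Put $Tb=b\circ\tau$ on $p$-simplices and $Hb=b\circ\eta$ on $(p-1)$-simplices. A cocycle vanishes on boundaries, which gives (1).

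Unwinding the recursion, both $Tb$ and $Hb$ are sums of terms
\[
\rho\cdot b(g_0\circ f_{i_0},\dots,g_p\circ f_{i_p}).
\]
Here the $g_j$ are fixed diffeomorphisms, and $\rho$ is a smooth function of the $r$-jets of the vertices. The supports of the coefficients $\rho$ form a locally finite family. This proves (2) and (3).

Finally, for a $p$-simplex $\sigma$, the chain $\tau\sigma$ is a signed sum of chains $\mu_0(f_{i_0})*\dots*\mu_p(f_{i_p})$. So in each term of $Tb$, the argument of $b$ lies over $O$ throughout the support of $\rho$. This proves (4).
\end{proof}

\subsection{Construction of an admissible primitive}

\begin{thm}\label{thm:acyclic}
We have $H^0(\CC^\bullet)=\RB$, and $H^p(\CC^\bullet)=0$ for all $p\geq1$.
\end{thm}

\begin{proof}
A cocycle of degree zero is constant. Let $b$ be an admissible cocycle of degree $p\geq1$. By Theorem \ref{thm:peetre}, there is a box in some $Y_r^{p+1}$ over which $b$ is a continuous function of the $r$-jets. By Lemma \ref{lem:box}, $b$ is cohomologous in $\CC^\bullet$ to a continuous admissible cocycle $F_0$ of order $r$. We keep this $r$ fixed, and construct an admissible primitive of $F_0$ of order $r$.

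The manifold $Y_r$ is an open subset of a vector space. Choose compact sets $Q_0\subset Q_1\subset\cdots$ whose interiors cover it, and a point $y_*\in Q_0$. For a function on a power of $Y_r$, let $\|\cdot\|_n$ be the supremum of its partial derivatives of order at most $n$ on the corresponding power of $Q_n$. Define
\[
\kappa F(y_1,\dots,y_p)=F(y_*,y_1,\dots,y_p).
\]
If $F$ is a cocycle of order $r$ and class $C^n$, then $\delta\kappa F=F$ and $\|\kappa F\|_n\leq\|F\|_n$. The function $\kappa F$ is of class $C^n$, although it need not be admissible.

Suppose that we have an admissible cocycle $F_n$ of order $r$ and class $C^n$. By Theorem \ref{thm:peetre}(3), it is of class $C^{n+1}$ on some box in $Y_r^{p+1}$. Let $T_n$ and $H_n$ be the operators of Lemma \ref{lem:box} for this box.

Having fixed these operators, approximate $\kappa F_n$ in the compact-open $C^n$-topology by a smooth function $A_n$ on $Y_r^p$. The remainder
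\[
R_n:=F_n-\delta A_n=\delta(\kappa F_n-A_n)
\]
is an admissible cocycle. It is of class $C^n$ everywhere, and of class $C^{n+1}$ on the box. By Lemma \ref{lem:box}(3), we can make the approximation so close that
\begin{equation}\label{eq:small}
\|A_n-\kappa F_n\|_n\leq2^{-n},\qquad\|H_nR_n\|_n\leq2^{-n},\qquad\|T_nR_n\|_n\leq2^{-n}.
\end{equation}
Set
\[
B_n=A_n+H_nR_n,\qquad F_{n+1}=T_nR_n .
\]
Both are admissible and of order $r$. The function $B_n$ is of class $C^n$, and by Lemma \ref{lem:box}(4) the function $F_{n+1}$ is of class $C^{n+1}$. Lemma \ref{lem:box}(1) gives
\begin{equation}\label{eq:step}
F_n=\delta B_n+F_{n+1}.
\end{equation}
In particular $F_{n+1}$ is a cocycle, and the induction continues.

By \eqref{eq:small}, for $n\geq1$ we have
\[
\|F_n\|_{n-1}\leq2^{1-n},\qquad\|B_n\|_{n-1}\leq\|F_n\|_{n-1}+2\cdot2^{-n}\leq2^{2-n}.
\]
Thus $F_n\to0$ pointwise, and $B=\sum_nB_n$ converges. Summing \eqref{eq:step} gives $F_0=\delta B$.

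It remains to check that $B$ is admissible. For each $l$, the tail $\sum_{n>l}B_n$ converges locally in $C^l$, and so is a $C^l$ function on $Y_r^p$. The finite sum $\sum_{n\leq l}B_n$ is admissible and of order $r$. Therefore, for fixed local diffeomorphisms $f_0,\dots,f_{p-1}$, the expression $B(f_0\circ\phi,\dots,f_{p-1}\circ\phi)$ is a $C^l$ function of $j^r\phi$. This holds for every $l$, so $B$ is admissible.
\end{proof}

\section{The universal characteristic map}\label{s:universal}

\subsection{Computation of the de Rham cohomology}

For a closed subgroup $K\subset\Og(q)$, consider the double complex
\[
\CC_K^{p,j}=\varinjlim_k\Omega^j(N_p(Y_k/K)).
\]
We omit the subscript when $K$ is trivial.

\begin{prop}\label{prop:rows}
For every $j$, the sequence
\[
0\longrightarrow A^j(\af_q)_K\xrightarrow{\ a\mapsto a(\omega)\ }\CC_K^{0,j}\xrightarrow{\ \delta\ }\CC_K^{1,j}\xrightarrow{\ \delta\ }\cdots
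\]
is exact.
\end{prop}

\begin{proof}
Each of the $p+1$ vertex maps $N_p(Y_k)\to Y_k$ is a local diffeomorphism. Since $\omega$ is invariant, its pullback is the same for every vertex, and is preserved by all face maps.

By \eqref{eq:taut}, a $j$-form on $N_p(Y_k)$, pulled back to $N_p(Y_{k+1})$, is uniquely a finite sum $\sum b_a\,a(\omega)$. Here $a$ runs over a basis of $\Lambda^j(\af_q^k)^*$, and the $b_a$ are smooth functions. Passing to the limit gives
\[
\CC^{p,j}\cong\CC^p\otimes A^j(\af_q),
\]
with $\delta$ acting on the first factor.

Contraction by the Lie algebra of $K$ acts on the second factor. So the forms annihilated by these contractions make up $\CC^p\otimes A^j_{\mathrm{hor}}$, where $A^j_{\mathrm{hor}}$ is the corresponding subspace of $A^j(\af_q)$. By Theorem \ref{thm:acyclic}, the sequence
\[
0\longrightarrow A^j_{\mathrm{hor}}\longrightarrow\CC^0\otimes A^j_{\mathrm{hor}}\longrightarrow\CC^1\otimes A^j_{\mathrm{hor}}\longrightarrow\cdots
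\]
is exact.

The sequence in the statement is its $K$-invariant part. The compact group $K$ acts smoothly on the frame factor of $N_p(Y_k)\cong\Gamma_q^{(p)}\times G^k_q$, and this action commutes with the face maps. Averaging over $K$ therefore preserves smooth forms and commutes with $\delta$. Hence the invariant part is exact as well.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:framed}]
By Proposition \ref{prop:rows}, the map $a\mapsto a(\omega)$ is a quasi-isomorphism from $A^*(\af_q)_K$ to $\Tot\CC_K$. Cohomology commutes with direct limits. With Proposition \ref{prop:cech}, this gives an isomorphism
\begin{equation}\label{eq:iso}
H^*(A(\af_q),K)\longrightarrow\varinjlim_kH^*(\Omega(E(Y_k/K))),\qquad[a]\mapsto[a(\omega)].
\end{equation}
By Corollary \ref{cor:k}, all maps in this direct system are isomorphisms. Taking $k=1$ and using Theorem \ref{thm:GF} proves Theorem \ref{thm:framed}.

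Now let $K=\Og(q)$. By Corollary \ref{cor:k}, the projection $\pi_k\colon E(Y_k/\Og(q))\to B\Gamma_q$ induces an isomorphism on de Rham cohomology. Since $\sigma_k$ is a section, $\sigma_k^*$ is the inverse of $\pi_k^*$. Formula \eqref{eq:u} thus expresses $u$ as the composite of the isomorphism of Theorem \ref{thm:GF}, the isomorphism \eqref{eq:iso}, and the inverses of the $\pi_k^*$. So $u$ is an isomorphism. The statement about the Bott-Shulman complex follows from Proposition \ref{prop:cech} with $Z=\RB^q$.
\end{proof}

\subsection{Completeness of the Chern-Weil map}

An adapted geometry $(\epsilon,\nabla)$ on a Haefliger-singular foliation consists of a metric and a torsion-free Bott connection on the normal bundle of the regular set. It is required that the section of the Haefliger bundle $\Fr_2(h)/\Og(q)$ which they define extend smoothly over the singular set \cite[Section 5.1]{MM}. Sections of this bundle make sense for every Haefliger cocycle $h$, and we use them as the geometric data.

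\begin{defn}\label{def:formula}
A \textbf{geometric presentation} of codimension $q$ on a manifold $M$ consists of
\begin{enumerate}
\item a pointwise finite smooth partition of unity $\{t_\alpha\}_{\alpha\in\NB}$,
\item a smooth Haefliger cocycle $h$ of codimension $q$ over the cover by the sets $\{t_\alpha>0\}$, and
\item a smooth section $\sigma$ of $\Fr_2(h)/\Og(q)\to M$.
\end{enumerate}
A \textbf{local formula} of degree $n$ assigns to every geometric presentation on every manifold an $n$-form on that manifold, compatibly with pullback by smooth maps. It is \textbf{closed} if all of its values are closed.
\end{defn}

For $a\in WO_q$, the invariant form $a(\omega)$ on $Y_2/\Og(q)$ defines a form on $\Fr_2(h)/\Og(q)$. Pulling it back by $\sigma$ gives the local formula that we also denote by $a(\omega)$.

\begin{proof}[Proof of Theorem \ref{thm:CW}]
A geometric presentation on $M$ is the same as a smooth map $M\to E(Y_2/\Og(q))$. So local formul\ae\ are exactly the differential forms on $E(Y_2/\Og(q))$. By \eqref{eq:iso}, Corollary \ref{cor:k} and Theorem \ref{thm:GF}, the map
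\[
WO_q\longrightarrow\Omega^*(E(Y_2/\Og(q))),\qquad a\mapsto a(\omega),
\]
is a quasi-isomorphism. Surjectivity on cohomology gives $a$ and $c'$, and injectivity gives the uniqueness of $[a]$. For the section $\sigma$ defined by an adapted geometry, the identity $\sigma^*a(\omega)=\lambda_{\epsilon,\nabla}(a)$ is proved in \cite[Section 5.1]{MM}.
\end{proof}

\subsection{Failure of the de Rham theorem}

\begin{cor}
For every $q\geq1$, the de Rham cohomology of $B\Gamma_q$ is finite-dimensional, and in degree $2q+1$ it is not isomorphic to the real singular cohomology of Haefliger's classifying space. The same is true of the cohomology of the Bott-Shulman complex of $\Gamma_q$.
\end{cor}

\begin{proof}
The algebra $WO_q$ is finite-dimensional, so the first claim follows from Theorem \ref{thm:main}. On the other hand, there is a homomorphism $H_{2q+1}(B\Gamma_q;\ZB)\to\RB$ with uncountable image, given by a continuously varying secondary class. This is due to Thurston \cite{Thu} for $q=1$, Rasmussen \cite{Ras} for $q=2$, and Heitsch \cite{Hei} for $q\geq3$. The homology group therefore has infinite rank, and $H^{2q+1}(B\Gamma_q;\RB)$ is infinite-dimensional.
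\end{proof}

\section{Discussion}

\noindent\textbf{Singular cohomology:}
By Theorem \ref{thm:main}, the injectivity problem for $\chi$ is equivalent to a question about integration: does every nonzero de Rham class on $B\Gamma_q$ have a nonzero period? Our proof does not construct cycles. It uses bump functions to join infinitely many jets into one smooth map, and the same bump functions make $\Gamma_q$ non-Hausdorff. The discrepancy between the two cohomologies comes from the higher sheaf cohomology of the manifolds $\Gamma_q^{(p)}$ with coefficients in differential forms. Those groups are what remains to be understood.

\noindent\textbf{Other transverse structures:}
Section \ref{s:acyclic} needs only the transitivity of the pseudogroup on its own frames and the conclusion of Theorem \ref{thm:peetre}. It is natural to ask whether that conclusion holds for symplectic, contact and volume-preserving germs. These are defined by differential equations, so Section \ref{s:peetre} does not apply to them as it stands.

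\appendix

\section{Forms on the classifying space and forms on the nerve}\label{app}

We prove Proposition \ref{prop:cech} by the \v{C}ech-de Rham argument. Let $V_\alpha\subset E(Z)$ be the open set $\{t_\alpha>0\}$, and write $V_{\alpha_0\cdots\alpha_p}$ for the intersections. For $\alpha_0<\dots<\alpha_p$, there is a smooth map
\[
\pi\colon V_{\alpha_0\cdots\alpha_p}\to N_p(Z),\qquad\pi=(\gamma_{\alpha_0\alpha_1},\dots,\gamma_{\alpha_{p-1}\alpha_p},y_{\alpha_p}).
\]
These maps take inclusions of intersections to face maps. We obtain maps of total complexes
\begin{equation}\label{eq:zigzag}
\Omega^*(E(Z))\longrightarrow\prod_{\alpha_0<\dots<\alpha_p}\Omega^j(V_{\alpha_0\cdots\alpha_p})\xleftarrow{\ \pi^*\ }\prod_{\alpha_0<\dots<\alpha_p}\Omega^j(N_p(Z))\longleftarrow\Omega^j(N_p(Z)),
\end{equation}
where the first is restriction and the last is the diagonal. They are natural in $Z$. An invariant form on $Z$ has the same image in the second complex whether it is regarded as an element of the first or of the last. It therefore suffices to show that all three maps are quasi-isomorphisms.

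\noindent\textbf{The first map:}
Let $\theta$ be a smooth function on $\RB$ that vanishes on $(-\infty,0]$ and is positive elsewhere. Put
\[
w_\alpha=\theta(t_\alpha-2^{-\alpha-2})\,\theta\Big(\tfrac34-\sum_{\beta<\alpha}t_\beta\Big).
\]
The support of $w_\alpha$ lies in $V_\alpha$. At any point, $w_\alpha>0$ for the least $\alpha$ with $t_\alpha>2^{-\alpha-2}$. Near any point, some finite sum of the $t_\beta$ exceeds $\frac34$, so only finitely many $w_\alpha$ are nonzero there.

Normalising gives a locally finite smooth partition of unity $\{v_\alpha\}$ subordinate to $\{V_\alpha\}$. Regard \v{C}ech cochains as alternating in their indices. The usual operator, sending $c$ to $\sum_\alpha v_\alpha c_{\alpha\alpha_0\cdots\alpha_{p-1}}$, then contracts the augmented \v{C}ech complex in each form degree. So the first map in \eqref{eq:zigzag} is a quasi-isomorphism.

\noindent\textbf{The second map:}
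Let $\bar t$ be the uniform probability vector on $\{\alpha_0,\dots,\alpha_p\}$. Taking $t=\bar t$ defines a smooth section of $\pi$. Deform $t$ linearly to $\bar t$, discarding the data indexed by any weight that becomes zero. No new index enters the support, so this is a smooth deformation retraction of $V_{\alpha_0\cdots\alpha_p}$ onto the image of the section. De Rham cohomology of diffeological spaces is invariant under smooth homotopy \cite[Chapter 6]{IZ}. Hence $\pi^*$ is an isomorphism on $d$-cohomology for each $p$, and so on total cohomology.

\noindent\textbf{The third map:}
Fix $j$. The spaces $A^p=\Omega^j(N_p(Z))$ form a cosimplicial vector space, that is, a functor $A$ on the simplex category $\Delta$. The functors $P_p=\RB[\Hom_\Delta([p],-)]$ are projective, and $\Hom(P_p,A)=A^p$. The diagonal map is obtained by applying $\Hom(-,A)$ to the summation map of complexes
\[
P'_\bullet\longrightarrow P_\bullet,\qquad P'_p=\bigoplus_{\alpha_0<\dots<\alpha_p}P_p .
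\]

Both complexes are projective resolutions of the constant functor $\RB$. Indeed, $P_\bullet([n])$ is the chain complex of the $n$-simplex. The complex $P'_\bullet([n])$ is spanned by sequences $(\alpha_0,i_0),\dots,(\alpha_p,i_p)$, with the $\alpha$'s strictly increasing and the $i$'s weakly increasing in $[n]$. Any reduced cycle is coned off by appending $(\alpha,n)$ with $\alpha$ large.

Thus $P'_\bullet\to P_\bullet$ is a chain homotopy equivalence. The diagonal map is therefore an isomorphism on $\delta$-cohomology for each $j$, and so on total cohomology. This proves Proposition \ref{prop:cech}.\qed

\end{document}
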